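\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Reg}{Reg}

\begin{document}

\title{\Large\bfseries The optimal photon cost of adaptive localization with an intensity minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of locating a point in $\RR^d$ from Poisson counts whose mean grows with the squared distance to a movable probe. This is the usual idealization of MINFLUX microscopy. We determine the least expected number of counts, over all adaptive strategies, that gives root mean squared error $\eps$ at background level $\beta$. It equals $d^2\{2\log(1/\eps)+\beta^2(\eps^{-2}-1)\}$ up to a factor of four for all values of the parameters. As $d\to\infty$ and $\eps\to0$ the formula is asymptotically exact, and a linear filter attains it. The sharp constant follows from a general information bound: however the probe is steered, a count carries at most $(1+o(1))/(2d)$ nats in the long run. The same bound identifies the leading constant in the regret of learning a pure quantum state in $\CC^D$ from $T$ copies by two-outcome measurements. The optimal coefficient of $\log T$ is $(4+o(1))D^2$ as $D\to\infty$, and it is attained by posterior sampling.
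\end{abstract}

\section{Introduction}

Many precise measurements are made by searching for the setting at which a signal disappears. In MINFLUX microscopy a fluorescent molecule is illuminated by a beam with a dark centre, and the beam is moved until the molecule hardly emits. Similar procedures are used to null stray light in a telescope and to align a measurement with an unknown quantum state. The data are counts, and their rate is approximately quadratic in the distance between the setting and the target. The counts are also the cost of the experiment, since each emitted photon contributes to bleaching and each failed quantum test spoils a copy of the state.

Feedback is particularly useful in such experiments. As the estimate improves the probe can be placed closer to the target, where counts are rarer and more informative about small displacements. Without background the error can therefore decrease exponentially in the number of counts. This raises the question how fast it can decrease when the probe may be steered in any way at all.

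The literature on MINFLUX mostly analyses particular designs. \cite{Balzarotti} introduced the method and computed Cram\'er--Rao bounds for fixed probe positions; see \cite{Marin} for the effect of background. \cite{Gwosch} used a shrinking sequence of patterns. \cite{Kalisvaart} studied iterative schemes with the Van Trees inequality and found exponential growth of the information in the ideal case. \cite{Schultze} choose each position by a Bayesian information criterion and assess the result by simulation. Recursions for the Fisher information have also been used to approximate the limits of closed-loop nulling (\citealt{Pogorelyuk}). To our knowledge, matching upper and lower bounds on the number of counts over all adaptive designs have not been available.

The quantum version is the pure-state bandit problem of \cite{LHT}. For $T$ copies of a qubit, \cite{LTT} achieve regret $O(\log^2T)$, and in dimension $D$ they prove a lower bound of order $D\log(T/D)$. \cite{LT} obtain polylogarithmic regret in every dimension. These results do not identify a leading constant.

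In this paper we determine the optimal cost of localization within a factor of four in every dimension, and we find the exact leading constant of both problems in high dimension. The main difficulty is the lower bound. An argument based on Fisher information misses the constant by a factor of four, and we replace it by one that relates the information gained to the motion of the posterior mean. The exact constant in a fixed low dimension is not determined here.

Section \ref{sec:model} describes the model and a simple strategy. Section \ref{sec:theory} states the general information bound and its consequences for the two problems. Section \ref{sec:con} discusses the limitations of the results. The lower bounds and the analysis of posterior sampling are proved in the appendix.

\section{Localization with an intensity minimum}
\label{sec:model}

\subsection{Observations and statistical model}

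The target $X\in\RR^d$ has the normal prior $N(0,d^{-1}I_d)$, so that the unit of length is fixed by $\EE|X|^2=1$. In exposure $t=1,\dots,T$ the observer chooses a centre $u_t\in\RR^d$ and a dose $a_t\ge0$. Given $X$ and the past, the resulting count is
\begin{equation}\label{eq:model}
Y_t\sim\mathrm{Poisson}\big(a_t(|X-u_t|^2+\beta^2)\big).
\end{equation}
The known constant $\beta\ge0$ is the distance at which signal and background are equal.

A \emph{strategy} consists of a finite $T$, measurable rules that choose $(u_t,a_t)$ from the earlier counts and an independent random seed, and an estimator $\hat X$. There is no bound on $T$ or on the doses, and zero doses allow the observer to stop early. With $N=\sum_tY_t$ the total count, we define
\[
N^*(d,\eps,\beta)=\inf\big\{\EE N:\ \EE|\hat X-X|^2\le\eps^2\big\},
\]
where the infimum is over all strategies. For $0<\eps<1$ we compare this with
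\[
L(d,\eps,\beta)=d^2\big\{\log\eps^{-2}+\beta^2(\eps^{-2}-1)\big\}.
\]

\subsection{A linear filter}
\label{sec:filter}

The following strategy combines shrinking patterns, as in \cite{Gwosch}, with a Kalman update. Fix a number of rounds $m$, put $v_k=\eps^{2k/m}$ and start from $\hat x_0=0$. Round $k=0,\dots,m-1$ has three steps.
\begin{enumerate}
\item (Radius and dose): Set $r^2=v_k+\beta^2$ and $a=(d/4)(1/v_{k+1}-1/v_k)$.
\item (Exposures): For each unit coordinate vector $e_i$, expose at $\hat x_k\pm re_i$ with dose $a$, and call the counts $Y_i^\pm$.
\item (Update): Put $W_i=(Y_i^--Y_i^+)/(4ar)$ and $\hat x_{k+1}=\hat x_k+(1-v_{k+1}/v_k)W$.
\end{enumerate}

Suppose that $\EE|X-\hat x_k|^2\le v_k$. Given $X$ and $\hat x_k$, the vector $W$ has mean $X-\hat x_k$, and each coordinate has variance $(|X-\hat x_k|^2+r^2+\beta^2)/(8ar^2)$. The expected sum of these variances is at most $d/(4a)$. Hence
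\[
\EE|X-\hat x_{k+1}|^2\le\frac{v_{k+1}^2}{v_k}+\Big(1-\frac{v_{k+1}}{v_k}\Big)^2\frac d{4a}=v_{k+1},
\]
and by induction $\hat x_m$ has mean squared error at most $\eps^2$. The expected count in round $k$ is at most $4dar^2=d^2(v_k+\beta^2)(1/v_{k+1}-1/v_k)$. Summing over the rounds gives
\[
\EE N\le d^2\big\{m(\eps^{-2/m}-1)+\beta^2(\eps^{-2}-1)\big\},
\]
and letting $m\to\infty$ we obtain
\begin{equation}\label{eq:upper}
N^*(d,\eps,\beta)\le L(d,\eps,\beta).
\end{equation}
Only the bound $\EE|X|^2\le1$ was used, so the guarantee also holds for every fixed target in the unit ball.

\section{Theoretical results}
\label{sec:theory}

\subsection{An information bound for general counting experiments}

Our sharp lower bounds are consequences of one theorem on binary observations. Throughout, $C$ and $d_0$ are absolute constants, $C$ may change from line to line, and
\[
\delta=\Big(\frac{\log d}d\Big)^{1/3},\qquad\kappa=d^{-2}.
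\]
We write $h$ for differential entropy and $I$ for mutual information, both in nats.

Let $X$ have a density and finite entropy, and take values in the ball $\mathcal X=\{x\in\RR^d:|x|\le R_0\}$. We measure how far its law is from filling this ball by
\[
\Gamma=\frac d2\log\frac{2\pi eR_0^2}d-h(X)\ge0.
\]
A \emph{query} is a measurable function $g:\mathcal X\to[0,1]$. Given $X$ and the past, its answer is Bernoulli with mean $g(X)$. We call $g$ \emph{admissible} if one of the following holds on $\mathcal X$:
\begin{itemize}
\item[(a)] $g\le\kappa$, and $(1-\kappa)a|x-u|^2\le g(x)\le a|x-u|^2$ for some $a>0$ and $u\in\RR^d$;
\item[(b)] $\sup g-\inf g\le\kappa\inf g$.
\end{itemize}
Type (a) describes a short exposure without background. Type (b) describes a probe so far from $\mathcal X$ that its response is nearly constant.

\begin{theorem}[Information per count]\label{thm:general}
Let $d\ge d_0$. Let $Y=(Y_1,\dots,Y_T)$ be the answers to admissible queries, each chosen as a function of the earlier answers and of a seed $U$ independent of $X$. Put $N=\sum_tY_t$. Then
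\begin{equation}\label{eq:info}
I(X;Y\mid U)\le(1+C\delta)\Big(\frac{\EE N}{2d}+\Gamma\Big)+C\log d.
\end{equation}
If some estimator based on $(Y,U)$ has mean squared error at most $\eps^2$, then
\begin{equation}\label{eq:mse}
\EE N\ge(1-C\delta)\,d^2\log\frac{R_0^2}{\eps^2}-Cd(\Gamma+\log d).
\end{equation}
\end{theorem}

The proof is in Appendix \ref{app:general}. The theorem makes no assumption on the posterior distributions that occur. They may be multimodal or very anisotropic, and a single count can then carry much more than $1/(2d)$ nats. The theorem shows that such gains cannot be sustained.

The proof gives the observer extra information, as is common in converse theorems of information theory. This keeps the posterior on a thin spherical shell. The information in a query is then bounded by its expected count and by the quadratic variation of the posterior mean, a quantity familiar from stochastic localization (\citealt{Eldan}). Motion of the mean shrinks the shell, and this in turn requires information. The two relations together give \eqref{eq:info}.

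\subsection{The photon cost of localization}

We return to model \eqref{eq:model}. The first result is non-asymptotic.

\begin{theorem}[Photon cost in every dimension]\label{thm:all}
For all $d\ge1$, $0<\eps<1$ and $\beta\ge0$,
\[
\max\Big\{\tfrac14L(d,\eps,\beta),\ d^2\beta^2(\eps^{-2}-1)\Big\}\le N^*(d,\eps,\beta)\le L(d,\eps,\beta).
\]
\end{theorem}

The proof is in Appendix \ref{app:all}. It applies the inequality of \cite{VanTrees} to each successive posterior. A posterior Fisher information is used in a related way by \cite{Liu}, for a different bandit model.

In the plane and without background, the theorem says that the optimal cost of each factor of ten in precision lies between $4.6$ and $18.5$ photons. With background, the exponential gain ends when $\eps$ is of order $\beta$. For fixed $\beta>0$ the ratio of the two bounds tends to one as $\eps\to0$, in every dimension. The next theorem closes the remaining gap in high dimension.

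\begin{theorem}[Sharp photon cost]\label{thm:sharp}
For $d\ge d_0$ and $0<\eps\le1/2$,
\[
(1-C\delta)\,2d^2\log(1/\eps)\le N^*(d,\eps,0)\le2d^2\log(1/\eps).
\]
Moreover, for arbitrary sequences $d_n\to\infty$, $\eps_n\to0$ and $\beta_n\ge0$,
\[
N^*(d_n,\eps_n,\beta_n)/L(d_n,\eps_n,\beta_n)\to1.
\]
\end{theorem}

The proof is in Appendix \ref{app:sharp}. In high dimension, then, no strategy improves to first order on the filter of Section \ref{sec:filter}, although that filter fixes all its radii and doses in advance.

The factor of four has a simple informal explanation. Without background, the filter displaces the probe by a distance equal to the current error, which doubles the count rate. Even then, half of the Fisher information concerns only the distance from the target to the current estimate. That is a single number, and it is quickly learned. The bound of Theorem \ref{thm:all} accounts for neither loss.

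\subsection{The regret of learning a pure quantum state}

Let $P=\psi\psi^*$ be an unknown rank-one projector on $\CC^D$, with $D\ge2$. In round $t$ the learner chooses a rank-one projector $Q_t$ and applies the measurement $\{Q_t,I-Q_t\}$ to a fresh copy of the state. The outcome $Y_t$ is Bernoulli with mean $1-\tr PQ_t$. The regret is
\[
\EE\sum_{t=1}^T(1-\tr PQ_t)=\EE\sum_{t=1}^TY_t.
\]
We write $\Reg^*(D,T)$ for its infimum over adaptive, possibly randomized policies and supremum over $P$. By \emph{posterior sampling} (\citealt{Thompson}) we mean the policy that starts from the unitarily invariant prior and draws each $Q_t$ from the current posterior of $P$.

\begin{theorem}[Sharp regret constant]\label{thm:quantum}
Put $d=2D-2$. For all $P$, $D$ and $T$, the regret of posterior sampling is at most
\[
\Big(\sqrt{d(d+1)\log(T+1)}+16D^2\Big)^2.
\]
If $d\ge d_0$, then
\[
(1-C\delta)\,d^2\le\liminf_{T\to\infty}\frac{\Reg^*(D,T)}{\log T}\le\limsup_{T\to\infty}\frac{\Reg^*(D,T)}{\log T}\le d(d+1).
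\]
In particular both limits equal $(4+o(1))D^2$ as $D\to\infty$.
\end{theorem}

The proof is in Appendix \ref{app:quantum}. The upper bound follows the information ratio method of \cite{Russo}, in a form that scales with the loss, as in \cite{Bubeck}. The sharp constant in that ratio comes from a stereographic projection of the posterior.

\section{Concluding remarks}
\label{sec:con}

We have found the cost of adaptive localization up to a factor of four in general, and to first order when the background dominates or the dimension is large. The error term $\delta$ decreases slowly. Theorem \ref{thm:sharp} is therefore relevant to problems with many adjustable parameters, and for microscopy in two or three dimensions the applicable result is Theorem \ref{thm:all}. Finding the exact constant in these dimensions, or for a qubit, remains open.

Model \eqref{eq:model} assumes a static target, an isotropic quadratic minimum, known brightness and a detector that records only counts. The lower bounds remain valid if the observer does not know the brightness, but the filter uses it. Patterns that vanish along lines or planes, and moving targets, require a separate analysis.

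\appendix

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:general}}
\label{app:general}

We use the maximum entropy inequality: a random vector $W\in\RR^d$ with a density and $\EE|W|^2\le v$ satisfies
\begin{equation}\label{eq:maxent}
h(W)\le\frac d2\log\frac{2\pi ev}d
\end{equation}
(\citealt{Cover}, Chapter 8). Applied to the estimation error, it gives $I(X;Y\mid U)\ge(d/2)\log(R_0^2/\eps^2)-\Gamma$. So \eqref{eq:mse} follows from \eqref{eq:info} if $\eps\le R_0$, and it is trivial otherwise.

Since \eqref{eq:info} is affine in $\EE N$, we may condition on $U$ and assume that the rule for choosing queries is deterministic. We take $d$ so large that
\[
4\kappa\le\delta\le1/10,\qquad\kappa\le\delta^3,\qquad2+\log(1/\kappa)\le d\delta^2/4.
\]

\paragraph{An enlarged experiment.}
We interleave the queries with additional messages about $X$. The queries themselves still depend only on the original answers. At each stage the enlarged history determines a \emph{state} $(c,R)$ such that $|X-c|\le R$. Some states are marked \emph{thin}, and for these also $|X-c|\ge(1-\kappa)R$. The initial state is $(0,R_0)$ and is not marked thin. We put
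\[
y=(X-c)/R,\qquad b=\EE(y\mid\text{enlarged history}).
\]
If the state is not thin, or if $|b|>\delta$, the next move is a \emph{reset}. Otherwise the next move is the next query, which leaves $(c,R)$ unchanged. If no query remains in that case, the move is idle.

A reset replaces $c$ by the posterior mean $c'=c+Rb$, so that $|X-c'|\le2R$. Let $r_j=2R(1-\kappa)^j$ for $j=0,\dots,J$, where $J$ is the first index with $r_J\le\kappa R$. The reset reveals the smallest $r_j$ that is at least $|X-c'|$, and this becomes the new radius $R'$. The new state is marked thin if and only if $j<J$. For large $d$ we have $J+1\le\kappa^{-2}$, so a reset gives at most $2\log(1/\kappa)=4\log d$ nats of information.

Conditionally on the history before the reset, $\EE|X-c'|^2\le R^2(1-|b|^2)$. Also $R'^2\le(1-\kappa)^{-2}|X-c'|^2+\kappa^2R^2$. Hence $z=R'^2/R^2$ satisfies $\EE z\le1-|b|^2+3\kappa$. We always have $-\log z\ge1-z$, and if $j=J$ then $-\log z\ge2\ge(1-z)+1$. Therefore
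\begin{equation}\label{eq:reset}
\EE\log\frac{R^2}{R'^2}\ge|b|^2+\PP(j=J)-3\kappa.
\end{equation}

At a query we reveal the variable $Z$ of the following lemma. In its statement and proof everything is conditional on the enlarged history before the query.

\begin{lemma}\label{lem:query}
Suppose that the state is thin and $|b|\le\delta$. Let $Y_t$ be the answer to an admissible query $g$, and put $n=\EE g(X)$. Using independent randomization, one can define a variable $Z\in\{0,1,2\}$ with $Y_t=1\{Z=1\}$ such that
\[
I(X;Z)\le(1+C\delta)\Big(\frac n{4d}+\frac{dq}4\Big),\qquad\text{where }q=\EE\big|\EE(y\mid Z)-b\big|^2.
\]
\end{lemma}

\begin{proof}
For $W\ge0$ write $\Ent(W)=\EE\,W\log(W/\EE W)$. We have $\Ent(W)\le\Var(W)/\EE W$, and $I(X;Z)=\sum_i\Ent(\PP(Z=i\mid X))$.

For type (b) take $Z=Y_t$. We may assume $0<n<1$. With $g_-=\inf g$ and $g_+=\sup g$,
\[
I(X;Z)\le\frac{\Var g(X)}{n(1-n)}\le\frac{g_+-n}{1-n}\cdot\frac{n-g_-}n\le g_+\cdot\frac{g_+-g_-}{g_+}\le\kappa n.
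\]
This suffices, since $\kappa\le1/(4d)$.

For type (a) put
\[
A=a(R^2+|u-c|^2),\qquad w=\frac{2R(u-c)}{R^2+|u-c|^2},\qquad s=\langle w,y\rangle,\qquad f=\frac{g(X)}A.
\]
Then $|w|\le1$ and $|\EE s|\le\delta$. Since $1-2\kappa\le|y|^2\le1$, expanding $|X-u|^2$ gives
\begin{equation}\label{eq:f}
1-s-4\kappa\le f\le1-s.
\end{equation}
In particular $0\le f\le2$ and $\bar f=\EE f\ge1-2\delta$. As $n=A\bar f\le\kappa$, we have $A\le2n\le2\kappa$.

Let $G=\{s>2\delta\}$ and $\alpha=\PP(G)$. This is the event on which the count rate is unusually low. We add artificial counts there, by setting
\[
\PP(Z=1\mid X)=Af,\qquad\PP(Z=2\mid X)=A1_G.
\]
The value $2$ is obtained by splitting the outcome $Y_t=0$ at random. Then
\[
I(X;Z)=A\Ent(f)+A\alpha\log(1/\alpha)+\Ent(1-Af-A1_G).
\]
The last term is at most $CA^2\le C\kappa n$. For the middle term we use
\[
\alpha\log(1/\alpha)=\alpha\log(1/\kappa)+\alpha\log(\kappa/\alpha)\le\alpha\log(1/\kappa)+\kappa.
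\]
For the first term, write $\Ent(f)=\EE\{f\log(f/\bar f)-f+\bar f\}$. Outside $G$ both $f$ and $\bar f$ are at least $1-3\delta$, so by Taylor's formula the integrand is at most $(f-\bar f)^2/(2-6\delta)$. On $G$ we have $f\le1-2\delta\le\bar f$, so the integrand is at most $\bar f\le2$. Thus
\begin{equation}\label{eq:three}
I(X;Z)\le\frac{A\Var f}{2(1-3\delta)}+A\alpha\{2+\log(1/\kappa)\}+C\kappa n.
\end{equation}

Let $\Delta_i=\EE(y\mid Z=i)-b$. Then $\Delta_1=\Cov(f,y)/\bar f$, and \eqref{eq:f} gives
\[
\Var f=-\Cov(f,s)+\Cov(f,f-1+s)\le\bar f|\Delta_1|+2\kappa.
\]
If $\alpha>0$, then $\langle w,\Delta_2\rangle=\EE(s\mid G)-\EE s\ge\delta$, so $|\Delta_2|\ge\delta$. It follows that
\[
q\ge n|\Delta_1|^2+A\alpha\delta^2.
\]
Now insert in \eqref{eq:three} the inequalities
\[
\frac{|\Delta_1|}2\le\frac1{4d}+\frac{d|\Delta_1|^2}4,\qquad2+\log(1/\kappa)\le\frac{d\delta^2}4.
\]
We obtain $I(X;Z)\le(1-3\delta)^{-1}(n/(4d)+dq/4)+C\kappa n$. Since $\kappa\le\delta/d$, the lemma follows.
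\end{proof}

\paragraph{Summing over the moves.}
Stop the enlarged experiment after $k$ moves. Its history $H_k$ takes finitely many values, so all quantities below are finite. Let $R_k$ and $b_k$ be the final values of $R$ and $b$, and put $I_k=I(X;H_k)$. Let $K$ be the expected number of resets and $K_0$ the expected number of resets with $j=J$. Let $B$ be the expected sum, over the resets, of the value of $|b|^2$ just before the reset. Define
\[
S=B+K_0+\EE|b_k|^2.
\]
Every reset is the first move, or directly follows a reset with $j=J$, or occurs when $|b|>\delta$. Therefore
\begin{equation}\label{eq:K}
K\le1+K_0+B/\delta^2\le1+S/\delta^2.
\end{equation}

A query is a martingale step for $b$, so it increases $|b|^2$ by $q$ in conditional expectation. A reset decreases $|b|^2$ by at most its current value. Hence the expected sum of the $q$'s is at most $B+\EE|b_k|^2\le S$. The expected sum of the $n$'s is at most $\EE N$. By the chain rule, Lemma \ref{lem:query}, \eqref{eq:K} and the identity $\log d=d\delta^3$,
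\begin{equation}\label{eq:up}
\begin{split}
I_k&\le(1+C\delta)\Big(\frac{\EE N}{4d}+\frac{dS}4\Big)+4K\log d\\
&\le(1+C\delta)\Big(\frac{\EE N}{4d}+\frac{dS}4\Big)+4\log d.
\end{split}
\end{equation}

For a bound in the other direction, sum \eqref{eq:reset} over the resets to get
\[
\EE\log(R_0^2/R_k^2)\ge B+K_0-3\kappa K.
\]
Given $H_k$, the trace of the covariance matrix of $X$ is at most $R_k^2(1-|b_k|^2)\le R_k^2\exp(-|b_k|^2)$. We apply \eqref{eq:maxent} conditionally on $H_k$, and then use \eqref{eq:K} and $\kappa\le\delta^3$. This gives
\begin{equation}\label{eq:down}
I_k\ge\frac d2(S-3\kappa K)-\Gamma\ge(1-3\delta)\frac{dS}2-\Gamma-1.
\end{equation}
Eliminating $S$ between \eqref{eq:up} and \eqref{eq:down}, we find
\[
I_k\le(1+C\delta)\Big(\frac{\EE N}{4d}+\frac{I_k+\Gamma}2\Big)+C\log d.
\]
For large $d$ the coefficient of $I_k$ on the right is $1/2+O(\delta)<1$. Rearranging shows that $I_k$ is bounded by the right-hand side of \eqref{eq:info}, for every $k$.

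By \eqref{eq:down} and \eqref{eq:K}, $S$ and $K$ are then bounded uniformly in $k$. So almost surely there are finitely many resets, and all $T$ queries are eventually made. Let $Y^{(k)}$ equal $Y$ if this has happened within $k$ moves, and a dummy symbol otherwise. It is a function of $H_k$ with values in a fixed finite set, and $\PP(Y^{(k)}\ne Y)\to0$. Hence $I(X;Y)=\lim_kI(X;Y^{(k)})\le\sup_kI_k$, which proves \eqref{eq:info}. \qed

\subsection{Proof of Theorem \ref{thm:all}}
\label{app:all}

The upper bound is \eqref{eq:upper}. For the lower bounds, fix a strategy with $\EE N<\infty$ and mean squared error at most $\eps^2$. Let $\EE_t$ denote expectation given the seed and the first $t$ counts. The posterior density $p_t$ is a polynomial times a normal density. Put
\[
V_t=\EE_t|X-\EE_tX|^2,\qquad J_t=\EE_t|\nabla\log p_t(X)|^2,
\]
so that $J_0=d^2$ and $\EE V_T\le\eps^2$. Integration by parts gives $\int\langle x-u,\nabla p_t(x)\rangle\,dx=-d$ for every $u$. By the Cauchy--Schwarz inequality,
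\begin{equation}\label{eq:vt}
J_t\,\EE_t|X-u|^2\ge J_tV_t\ge d^2.
\end{equation}

Let $(u,a)$ be the centre and dose of exposure $t+1$. Put $z_t=\EE_t|X-u|^2$ and $n_t=\EE_tY_{t+1}=a(z_t+\beta^2)$. With $\lambda(x)=|x-u|^2+\beta^2$, Bayes' formula gives
\[
\nabla\log p_{t+1}=\nabla\log p_t+(Y_{t+1}-a\lambda)\nabla\lambda/\lambda.
\]
Given $X$ and the past, the last term has mean zero and second moment $a|\nabla\lambda(X)|^2/\lambda(X)$. By Jensen's inequality,
\begin{equation}\label{eq:j}
j_t:=\EE_tJ_{t+1}-J_t=4a\,\EE_t\frac{|X-u|^2}{|X-u|^2+\beta^2}\le\frac{4z_t}{(z_t+\beta^2)^2}\,n_t.
\end{equation}
In particular $\beta^2j_t\le n_t$. Since $\EE J_T\ge\EE(d^2/V_T)\ge d^2/\eps^2$, we obtain
\begin{equation}\label{eq:bg}
d^2\beta^2(\eps^{-2}-1)\le\EE\sum_{t<T}\beta^2j_t\le\EE N.
\end{equation}

Next consider the increasing concave function $F(x)=(d^2/4)\log x+\beta^2x/2$. By \eqref{eq:vt} we have $F'(J_t)\le(z_t+2\beta^2)/4$. Together with \eqref{eq:j} this gives $F'(J_t)j_t\le n_t$, and hence
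\[
\EE_tF(J_{t+1})\le F(J_t+j_t)\le F(J_t)+n_t.
\]
The negative part of $F(J_t)$ is integrable, by \eqref{eq:vt} and $\EE V_t\le1$, so we may take expectations and sum. The function $v\mapsto F(d^2/v)$ is convex and decreasing. It follows that
\[
\EE N\ge\EE F(d^2/V_T)-F(d^2)\ge F(d^2/\eps^2)-F(d^2)\ge\tfrac14L(d,\eps,\beta).\qquad\qed
\]

\subsection{Proof of Theorem \ref{thm:sharp}}
\label{app:sharp}

In view of \eqref{eq:upper}, only lower bounds are needed. We first show that for large $d$ and every $\eps>0$,
\begin{equation}\label{eq:free}
N^*(d,\eps,0)\ge(1-C\delta)\,d^2\log\eps^{-2}-C\delta d^2.
\end{equation}
This implies the first assertion of the theorem.

Fix a strategy with $\beta=0$, finite expected count and mean squared error at most $\eps^2$. Let $R_0=1+d^{-1/3}$ and $E=\{|X|\le R_0\}$. Since $\Var|X|^2=2/d$, Chebyshev's inequality gives $\PP(E)\ge1-\delta$. Conditioning the prior on $E$ therefore multiplies the expected count and the mean squared error by at most $(1-\delta)^{-1}$. For the conditioned prior,
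\[
\Gamma=d\log R_0+\frac d2\,\EE(1-|X|^2\mid E)-\log\PP(E)\le d^{2/3}+\sqrt{2d}+1\le C\delta d.
\]
We work with this prior and project the estimator onto the ball of radius $R_0$, which does not increase its error.

Two approximations reduce the strategy to admissible queries. First, we stop and return the estimate $0$ as soon as a proposed dose or centre exceeds $M$ in size. This does not increase the count, and the mean squared error converges to its original value as $M\to\infty$.

Second, for fixed $M$, we divide each exposure into $m$ equal parts and replace its count by the number of parts with a non-zero count. Each part is a query $g(x)=1-\exp(-a|x-u|^2/m)$, which is admissible if $m$ is large. Under the natural coupling, the modified run agrees with the unmodified one with probability tending to one as $m\to\infty$. The squared error and the conditional mean of each of the $T$ counts are bounded. So the mean squared error and the expected total count both converge. Applying \eqref{eq:mse} and letting first $m\to\infty$ and then $M\to\infty$ gives \eqref{eq:free}.

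Now let $\beta>0$ and $\eps\le1/2$, and use the notation of Appendix \ref{app:all}. Fix $0<\eta<1/2$. Let $\sigma$ be the first $t$ with $V_t\le4\beta^2/\eta$, with $\sigma=T$ if there is none. Let $n_1$ be the expected count in the first $\sigma$ exposures. For $t<\sigma$ we have $z_t\ge V_t>4\beta^2/\eta$, so \eqref{eq:j} gives $\beta^2j_t\le\eta n_t$. Using this in \eqref{eq:bg}, we obtain
\begin{equation}\label{eq:split}
\EE N\ge(1-\eta)n_1+d^2\beta^2(\eps^{-2}-1).
\end{equation}

The posterior mean at time $\sigma$ has mean squared error $\EE V_\sigma\le\eps^2+4\beta^2/\eta$. An observer without background can reproduce this estimator by adding independent Poisson counts with means $a_t\beta^2$ to the data. (The same superposition is used by \citealt{Belitser} to bound an intensity away from zero.) The expected number of real counts is then at most $n_1$. By \eqref{eq:free},
\[
\frac{n_1}{d^2}\ge(1-C\delta)\Big\{\log\eps^{-2}-\log\Big(1+\frac{4\beta^2}{\eta\eps^2}\Big)\Big\}-C\delta.
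\]
For $x\ge0$ we have $1+4x/\eta\le(4/\eta^2)\exp(\eta x)$. We use this with $x=\beta^2/\eps^2\le2\beta^2(\eps^{-2}-1)$ and substitute in \eqref{eq:split}:
\[
\frac{\EE N}{d^2}\ge(1-\eta)(1-C\delta)\log\eps^{-2}+(1-2\eta)\beta^2(\eps^{-2}-1)-\log(4/\eta^2)-C\delta.
\]
By \eqref{eq:free} this also holds for $\beta=0$. Thus the lower limit of $N^*/L$ along the given sequences is at least $1-2\eta$. Since $\eta$ is arbitrary, the proof is complete. \qed

\subsection{Proof of Theorem \ref{thm:quantum}}
\label{app:quantum}

\paragraph{Lower bound.}
Identify $\CC^{D-1}$ with $\RR^d$ and put $\psi_x=(1,x)/\sqrt{1+|x|^2}$. The trace distance $\Delta(\psi,\phi)=(1-|\langle\psi,\phi\rangle|^2)^{1/2}$ is a metric on pure states, and
\[
\Delta^2(\psi_x,\psi_u)=\frac{|x-u|^2+|x|^2|u|^2-|\langle x,u\rangle|^2}{(1+|x|^2)(1+|u|^2)}.
\]
The Gram determinant $|x|^2|u|^2-|\langle x,u\rangle|^2$ is unchanged when $u$ is replaced by $u-x$, so it lies in $[0,|x|^2|x-u|^2]$. Hence
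\begin{equation}\label{eq:chart}
\frac{|x-u|^2}{(1+|x|^2)(1+|u|^2)}\le\Delta^2(\psi_x,\psi_u)\le\frac{|x-u|^2}{1+|u|^2}.
\end{equation}

Let the state be $\psi_X$, with $X$ uniform on the ball of radius $R_0=\kappa^2/64$. Measuring $Q=\phi\phi^*$ is the query $g(x)=\Delta^2(\psi_x,\phi)$. If $\phi$ is a multiple of $\psi_u$ with $|u|\le\sqrt\kappa/2$, then \eqref{eq:chart} shows that $g$ is of type (a), with $a=(1+|u|^2)^{-1}$. Otherwise $\Delta(\psi_0,\phi)\ge\sqrt\kappa/3$, while $\Delta(\psi_x,\psi_0)\le R_0$ on the ball. The triangle inequality then gives $\inf g\ge\kappa/16$ and $\sup g-\inf g\le4R_0=\kappa^2/16$, so $g$ is of type (b).

Let $r=\EE N$ be the regret of a policy, averaged over this prior. In some round $t$ the measured state $\phi_t$ satisfies $\EE\Delta^2(\psi_X,\phi_t)\le r/T$. Let $\hat X$ minimize $\Delta(\psi_x,\phi_t)$ over the ball. By \eqref{eq:chart} and the triangle inequality,
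\[
|\hat X-X|^2\le2\Delta^2(\psi_{\hat X},\psi_X)\le8\Delta^2(\psi_X,\phi_t).
\]
Thus \eqref{eq:mse} gives
\[
r\ge(1-C\delta)\,d^2\log(T/r)-C_d,
\]
where $C_d$ depends only on $d$. Either $r>d^2\log T$, or $\log(T/r)\ge\log T-\log(d^2\log T)$. In both cases $r\ge(1-C\delta)d^2\log T-o(\log T)$, uniformly over policies. This proves the lower bound.

\paragraph{Upper bound.}
We regard the Hermitian matrices as a real Euclidean space of dimension $D^2$, with the Hilbert--Schmidt norm. The following lemma describes one round of posterior sampling.

\begin{lemma}\label{lem:ts}
Let $P$ and $Q$ be independent rank-one projectors with the same law $\mu$, and let $Y$ be Bernoulli with mean $\ell=1-\tr PQ$. Put $\rho=\EE P$ and $V=\EE\ell=1-\tr\rho^2$. Then
\[
V\le2(d+1)\,I(P;Y\mid Q)+32V^2,\qquad\EE\|\EE(P\mid Q,Y)-\rho\|^2\ge4V^3/D^4.
\]
\end{lemma}

\begin{proof}
We may assume $V>0$. Note that $V=\EE\|P-\rho\|^2$. Define
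\[
\zeta(P)=\frac{P-\rho}{\sqrt V},\qquad\omega=\frac{1+\|\zeta\|^2}2,\qquad\xi=\frac1\omega\Big(\zeta,\ \frac{\|\zeta\|^2-1}2\Big).
\]
The vector $\xi$ is the stereographic image of $\zeta$ and has norm one. The measure $d\nu=\omega\,d\mu$ is a probability measure, and $\EE_\nu\xi=0$. With $\tau=\langle\xi(P),\xi(Q)\rangle$, direct calculation gives
\[
\ell=\tfrac12\|P-Q\|^2=V\omega(P)\omega(Q)(1-\tau),\qquad\EE(\ell\mid Q)=1-\tr\rho Q=V\omega(Q).
\]
The contribution of the outcome $Y=0$ to the mutual information is non-negative, by Jensen's inequality. Therefore
\begin{align*}
I(P;Y\mid Q)&\ge\EE\,\ell\log\frac{\ell}{\EE(\ell\mid Q)}\\
&=V\,\EE_{\nu\otimes\nu}(1-\tau)\log(1-\tau)+V\,\EE_\mu\,\omega\log\omega,
\end{align*}
where we used $\EE_\nu\xi=0$. The last term is non-negative because $\EE_\mu\omega=1$. On $[-1,1]$ we have the uniformly convergent expansion
\[
(1-\tau)\log(1-\tau)=-\tau+\sum_{k\ge2}\frac{\tau^k}{k(k-1)}.
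\]
Moreover $\EE_{\nu\otimes\nu}\tau^k=\|\EE_\nu\xi^{\otimes k}\|^2\ge0$, as in the bounds of \cite{Welch}, and this vanishes for $k=1$. Writing $M$ for the second moment operator of $\xi$ under $\nu$, we conclude that
\begin{equation}\label{eq:M}
I(P;Y\mid Q)\ge\tfrac12V\tr M^2.
\end{equation}

We next show that for small $V$ the vector $\xi$ lies close to a subspace of dimension $d+1$. Let $c$ be a unit eigenvector for the largest eigenvalue of $\rho$, and let $\mathcal T=\{cv^*+vc^*:v\perp c\}$. This space has real dimension $d$. The subscript $\perp$ will denote the component orthogonal to $\mathcal T$. Put $\lambda=1-c^*Pc$. Then $\EE\lambda\le V$, since $\tr\rho^2\le c^*\rho c$. Also $\|(P-cc^*)_\perp\|=\sqrt2\lambda$. Subtracting the mean, we get
\[
\|(P-\rho)_\perp\|\le\sqrt2(\lambda+V).
\]
The other eigenvalues of $\rho$ are at most $1/2$, so $V\omega(P)=1-\tr\rho P\ge\lambda/2$. As $\omega\ge1/2$, it follows that $V\omega(P)\ge(\lambda+V)/4$. If $\Pi$ is the orthogonal projection onto $\mathcal T\oplus\RR$, then
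\[
1-\tr\Pi M=\EE_\mu\frac{\|(P-\rho)_\perp\|^2}{V\omega(P)}\le8\,\EE(\lambda+V)\le16V.
\]
By the Cauchy--Schwarz inequality, $\tr M^2\ge(\tr\Pi M)^2/(d+1)\ge(1-32V)/(d+1)$. With \eqref{eq:M} this proves the first assertion.

For the second, let $\Sigma$ be the covariance operator of $P$, so that $\tr\Sigma=V$. Given $Q$, the covariance of $P$ and $Y$ is $-\Sigma Q$. Since $Y$ is binary,
\[
\EE\big(\|\EE(P\mid Q,Y)-\rho\|^2\bigm|Q\big)=\frac{\|\Sigma Q\|^2}{\Var(Y\mid Q)}\ge4\|\Sigma Q\|^2,
\]
where the ratio is read as zero if $Y$ is degenerate. Finally, $\EE\|\Sigma Q\|^2\ge\EE\|\Sigma(Q-\rho)\|^2=\tr\Sigma^3\ge V^3/D^4$, because $\Sigma$ has $D^2$ eigenvalues.
\end{proof}

Posterior sampling is unitarily equivariant, so its regret $r$ is the same for every $P$ and equals its average under the prior. Apply the lemma to the posterior before round $t$, and call the corresponding quantities $\rho_t$ and $V_t$. Then $r=\sum_t\EE V_t$. The $\rho_t$ form a martingale with $\|\rho_t\|\le1$, so the second assertion of the lemma gives $\sum_t\EE V_t^3\le D^4/4$. By the Cauchy--Schwarz inequality, $\sum_t\EE V_t^2\le D^2\sqrt r/2$. The first assertion and the chain rule now give
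\[
r\le2(d+1)\,I(P;Y_1,\dots,Y_T\mid U)+16D^2\sqrt r,
\]
where $U$ is the seed used for sampling.

Given $U$, an outcome sequence $y$ has probability $\langle\psi^{\otimes T},M_y\psi^{\otimes T}\rangle$, where the $M_y$ are positive operators that sum to the identity on the symmetric subspace of $(\CC^D)^{\otimes T}$. This probability is at most $\tr M_y$. Comparing with the distribution proportional to $\tr M_y$, we find
\[
I(P;Y_1,\dots,Y_T\mid U)\le\log\sum_y\tr M_y=\log\binom{T+D-1}{D-1}\le\frac d2\log(T+1).
\]
Hence $r\le d(d+1)\log(T+1)+16D^2\sqrt r$. Solving for $\sqrt r$ gives the bound in the theorem, and with it the bound on the upper limit. \qed

\end{document}
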